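\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{titlesec}
\titleformat{\section}[block]{\large\normalfont\filcenter}{\thesection.}{.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries\filright}{\thesubsection.}{.5em}{}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\bigskip}
\allowdisplaybreaks

\begin{document}
\title{How Large Is Large Enough?\\ Sharp Capacity Thresholds for a Public Option}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Private firms may raise their price when a free, rationed public option grows. \citet{mekonnen} characterizes when this never happens, given a regular distribution of valuations and a fixed number of firms with zero costs. I drop regularity, allow any number of Cournot firms with arbitrary convex costs, and determine exactly the capacity beyond which every expansion benefits all buyers in every such industry. Under a monotone hazard rate, an expansion benefits all buyers if it starts from a capacity of at least $2/27$ of the population or ends at a capacity of at least $1/e$, and no expansion multiplies the price by more than $4/3$. All three constants are best possible. For zero-cost firms, I also find the sharp threshold for every number of firms and every degree of regularity up to a monotone hazard rate.
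\end{abstract}

\newpage

\section{Introduction}\label{sec:intro}

Governments supply schooling, housing, and medical care at little or no charge, and they seldom supply enough for everyone who asks. Buyers who do not want to risk going without turn to private firms. \citet{mekonnen} shows that firms with market power take advantage of this arrangement. Selling less sends more applicants to the public lottery, and worse odds in the lottery support a higher private price. A larger public option can therefore leave some buyers, or buyers as a whole, worse off.

His main result says when this never happens. For a regular distribution of valuations and a given number of zero-cost firms, every expansion benefits all buyers if and only if a certain function, the equilibrium price written in terms of the marginal buyer, is non-increasing. That leaves a planner with three questions. What if the firms have costs, which may differ and which she does not know? When the condition fails, how large must the public option be before expanding it is safe? And how far can the price rise in the meantime?

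An example shows what is at stake. Valuations are uniform on $[1,2]$, and a zero-cost monopolist initially serves everyone at a price of $1$. If a public option has capacity $k$ and the monopolist leaves it a mass $u>k$ of buyers, the monopolist earns $(1-k/u)(1-u^2)$. At $k=1/15$, it chooses $u=1/3$ and raises its price to $16/15$. At $k=1/5$, it chooses $u=1/2$ and cuts its price to $9/10$. The small program hurts every remaining private customer, while the larger one helps everyone.

The main result of this paper identifies the capacity at which the danger ends. Call a capacity \emph{safe} if every expansion that starts at or above it benefits all buyers, for any number of Cournot firms with any convex costs. For a distribution $F$ with density $f$, regular or not, I show that $\kappa$ is safe if and only if
\[
\left(1-\frac{\kappa}{F(\theta)}\right)\left(1-\frac{F(\theta)\big(1-F(\theta)\big)}{\theta f(\theta)}\right)
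\]
is non-decreasing where $F(\theta)>\kappa$ (Proposition~\ref{prop:main}). The supply side drops out because a price increase, in any industry, requires that the expansion make private demand less elastic.

I then ask what can be guaranteed when the planner knows only that $F$ has a monotone hazard rate. Every expansion that starts from a capacity of at least $2/27$, or about $7.4$ percent of the population, benefits all buyers. So does every expansion that ends at a capacity of at least $1/e$, wherever it starts. No expansion raises the price by more than a third. None of these constants can be improved, and the first is already sharp for a zero-cost monopolist. I also determine the exact set of pairs of initial and final capacities for which harm is possible.

Finally, I consider weaker distributional assumptions and a weaker welfare criterion. With zero costs, I find the sharp threshold for each number $N$ of firms and each class between regularity and a monotone hazard rate. Under regularity alone and $N\geq 2$, the threshold is $1/(N-1)$ and the price can rise by a factor of at most $4(N-1)/(3N-4)$. For aggregate consumer surplus under a monotone hazard rate, I place the threshold between $0.0421$ and $0.0429$, but do not determine it exactly.

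\subsection*{Related Literature:} The model is that of \citet{mekonnen}, with costs added and regularity removed. The cutoff description of equilibrium and the possibility of a price increase are his, as is the finding that users of the public option always gain when firms have zero costs. In a related congestion model, \citet{nguyen} show that adding free spectrum can raise the price of licensed spectrum. \citet{chen} study price-increasing competition between differentiated sellers, and \citet{atal} find that public pharmacies raised private prices in Chile. \citet{besley}, \citet{kang}, and \citet{kangwatt} study redistribution through public provision alongside a private market.

Several tools are borrowed. The link between demand shifts, elasticities, and oligopoly prices is classical; see \citet{quirmbach}. My existence arguments follow \citet{szidarovszky} and \citet{murphy} in the regular case and use the Cournot potential of \citet{monderer} otherwise. The classes between regularity and a monotone hazard rate are those of \citet{cole}, and the description of regularity by the convexity of $1/(1-F)$ is well known \citep{ewerhart}. Monotone log-odds rates, which appear in Corollary~\ref{cor:all}, have been studied in reliability theory \citep{zimmer}.

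Section~\ref{sec:model} sets out the model and Section~\ref{sec:equil} describes equilibrium. Section~\ref{sec:main} contains the main results, Section~\ref{sec:ext} the extensions, and Section~\ref{sec:conc} some closing remarks. Proofs are in the Appendix.

\section{Model}\label{sec:model}

\subsection*{Setup:} A unit mass of risk-neutral buyers each want one unit of a good. Valuations follow a distribution $F$ with a continuous, strictly positive density $f$ on $[\underline\theta,\bar\theta]$, where $0\leq\underline\theta<\bar\theta<\infty$. Write
\[
m(\theta)\coloneqq\frac{1-F(\theta)}{f(\theta)},\qquad \varphi(\theta)\coloneqq\theta-m(\theta).
\]
The distribution is \emph{regular} if $\varphi$ is non-decreasing, and has a \emph{monotone hazard rate} (MHR) if $m$ is non-increasing. Neither property is assumed unless stated.

A free public option has capacity $k\in(0,1)$ and is rationed by a uniform lottery. The private sector is an \emph{industry}: a number $N\geq1$ of firms with cost functions $c_i:[0,\infty)\to\mathbb R$ that are non-decreasing, convex, and continuously differentiable. \citet{mekonnen} studies the case in which every $c_i$ is zero and $\varphi$ is strictly increasing.

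\subsection*{Timing:} Given $k$, the firms simultaneously choose quantities $q_i\geq0$, with total $Q$. Each buyer then either buys privately or enters the lottery. The price that clears the private market is
\[
P(Q,k)=\left(1-\frac{k}{1-Q}\right)F^{-1}(1-Q)\quad\text{if }Q<1-k,
\]
and zero otherwise. Firm $i$ earns $P(Q,k)q_i-c_i(q_i)$. An \emph{equilibrium} is a pure-strategy Nash equilibrium with a positive price.\footnote{Two or more zero-cost firms also have equilibria in which they flood the market at a price of zero. \citet{mekonnen} sets these aside too.} It is \emph{active} if $Q>0$. If $Q=0$, the price is the choke price $(1-k)\bar\theta$.

In equilibrium, a mass $u=1-Q$ of buyers, those below the \emph{cutoff} $\theta=F^{-1}(u)$, apply to the public option. Each is served with probability $\beta=k/u$, the price is $p=(1-\beta)\theta$, and a buyer with valuation $v$ obtains $\max\{\beta v,\,v-p\}$.

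An \emph{expansion} is a pair of capacities $0<k_1<k_2<1$, and subscripts $1$ and $2$ refer to outcomes before and after it. The expansion \emph{benefits all buyers} if every type is weakly better off in every equilibrium at $k_2$ than in every equilibrium at $k_1$. I treat the introduction of a public option as the limit $k_1\to0$.

\section{Equilibrium}\label{sec:equil}

It is convenient to describe an active market by its price and cutoff. Let $\mathcal D\coloneqq\{(p,\theta):\underline\theta<\theta<\bar\theta,\ 0<p<\theta\}$. The capacity at which $(p,\theta)\in\mathcal D$ clears the market is
\[
K(p,\theta)\coloneqq F(\theta)\left(1-\frac p\theta\right).
\]
At that point, the inverse elasticity of private demand, $-QP_Q/P$, equals
\begin{equation}\label{eq:L}
L(p,\theta)\coloneqq\frac{m(\theta)}{\theta}+\left(\frac\theta p-1\right)\frac{1-F(\theta)}{F(\theta)}.
\end{equation}
The first term is the usual inverse elasticity. The second is the market power created by congestion, since a customer who leaves for the lottery makes leaving less attractive to everyone else. In an active equilibrium, the market shares $s_i=q_i/Q$ satisfy
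\begin{equation}\label{eq:foc}
p\big(1-s_iL(p,\theta)\big)\leq c_i'(q_i),\quad\text{with equality if }q_i>0.
\end{equation}

The first result shows that uniqueness, and the gains of public-option users, do not depend on zero or equal costs.

\begin{proposition}\label{prop:equil}
Suppose $F$ is regular. Every industry has a unique equilibrium at each $k\in(0,1)$. Moreover,
\begin{enumerate}[$(\alph*)$]
\item The equilibrium is active if and only if $(1-k)\bar\theta>\min_i c_i'(0)$, and any quantities with $0<Q<1-k$ that satisfy \eqref{eq:foc} form the equilibrium.
\item The allocation probability $\beta$ is strictly increasing in $k$. So is the cutoff, as long as the equilibrium is active.
\end{enumerate}
\end{proposition}

Without regularity, I claim neither existence nor uniqueness in general. The next result applies to whichever equilibria exist, and it reduces the welfare question to a question about $L$.

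\begin{proposition}\label{prop:test}
Let $F$ be any distribution. For $(a)$ and $(b)$, fix an industry, an expansion, and an equilibrium at each of its capacities.
\begin{enumerate}[$(\alph*)$]
\item Every type is weakly better off if and only if $p_2\leq p_1$.
\item If $p_2>p_1$, then both equilibria are active, $\theta_2>\theta_1$, and $L(p_2,\theta_2)\geq L(p_1,\theta_1)$.
\item Conversely, let $(c,\theta_1),(c,\theta_2)\in\mathcal D$ satisfy $\theta_1<\theta_2$ and $L(c,\theta_2)>L(c,\theta_1)$, and put $k_j=K(c,\theta_j)$. For all large $N$, the industry of $N$ firms with constant marginal cost $c$ has equilibria at $k_1$ and $k_2$, and every equilibrium price at $k_2$ exceeds every equilibrium price at $k_1$.
\end{enumerate}
\end{proposition}

The reason for part $(b)$ is that total sales must fall if the price rises. Some firm then has both a weakly smaller share and a smaller output, and so a weakly lower marginal cost. That firm would expand unless demand had become weakly less elastic.

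\section{Main Results}\label{sec:main}

I first take the distribution as known and the industry as unknown. I then let both be unknown.

\subsection{Safe Capacities.} Say that $\kappa\in[0,1)$ is \emph{safe} for $F$ if, in every industry, every expansion with $k_1\geq\kappa$ benefits all buyers. Define
\[
w(\theta)\coloneqq\frac{\theta f(\theta)}{F(\theta)\big(1-F(\theta)\big)},\qquad
\psi_\kappa(\theta)\coloneqq\left(1-\frac{\kappa}{F(\theta)}\right)\left(1-\frac1{w(\theta)}\right).
\]
The function $w$ is the elasticity of the odds $F/(1-F)$.

\begin{proposition}\label{prop:main}
For any distribution $F$ and any $\kappa\in[0,1)$, the capacity $\kappa$ is safe if and only if $\psi_\kappa$ is non-decreasing on $(F^{-1}(\kappa),\bar\theta)$. If $\kappa$ is not safe, then some expansion with $k_1>\kappa$ raises the price in an industry of identical firms with constant marginal cost.
\end{proposition}

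To see the forces involved, hold the price fixed and add capacity. The cutoff rises, which changes the first term of \eqref{eq:L}. The second term is pushed up by the better odds in the lottery, and pushed down because private customers become fewer relative to applicants. At capacity $k$, the net effect on $L$ has the opposite sign to the slope of $\psi_k$. The first factor of $\psi_k$ grows proportionally faster when $k$ is larger, so a condition that holds at one capacity holds at all larger ones.

\begin{corollary}\label{cor:all}
Every expansion benefits all buyers in every industry if and only if $w$ is non-decreasing, that is, if and only if $\ln\frac{F}{1-F}$ is a convex function of $\ln\theta$.
\end{corollary}

The uniform distribution on $[0,1]$ passes this test, since $w(\theta)=1/(1-\theta)$. No distribution with $\underline\theta>0$ passes it, since $w$ then diverges at $\underline\theta$. In the example of the introduction, $1-1/w=(1+u^2)/(1+u)$, and the smallest safe capacity is
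\[
\max_{0\leq u\leq1}\frac{u^2(1-2u-u^2)}{1+2u-u^2}\approx0.019.
\]

\subsection{Universal Thresholds.} Now suppose the planner knows only that $F$ is MHR. She can still observe the mass $u_1$ of applicants and the fraction $\beta_1$ of them who are served.

\begin{proposition}\label{prop:start}
Suppose $F$ is MHR. In every industry, an expansion benefits all buyers if
\begin{equation}\label{eq:stat}
2\beta_1+\sqrt{u_1}\geq1,
\end{equation}
and in particular if $k_1\geq2/27$. Both conditions are sharp:
\begin{enumerate}[$(\alph*)$]
\item Every $(\beta_1,u_1)\in(0,1)^2$ that violates \eqref{eq:stat} is the equilibrium outcome for some MHR distribution and some industry in which all small expansions raise the price.
\item For every $k_1\in(0,2/27)$, there is an MHR distribution under which all small expansions from $k_1$ raise the price of a zero-cost monopolist.
\end{enumerate}
\end{proposition}

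For instance, a public option that already serves half of its applicants can always be expanded without harm. Below $2/27$, the outcome also depends on where the expansion ends. The next result settles every pair of capacities.

\begin{proposition}\label{prop:region}
The expansion from $k_1$ to $k_2$ raises the price for some MHR distribution and some industry if and only if there are numbers $u_1\in(k_1,1)$ and $u_2\in(k_2,1)$ such that, with $\beta_j=k_j/u_j$,
\begin{equation}\label{eq:feas}
\frac{\ln(1-u_1)}{\ln(1-u_2)}\leq\frac{1-\beta_2}{1-\beta_1}<1
\end{equation}
and
\begin{equation}\label{eq:region}
\left[\beta_2(1-\beta_1)\frac{1-u_2}{u_2}-\beta_1(1-\beta_2)\frac{1-u_1}{u_1}\right]\ln\frac{1-u_1}{1-u_2}>(\beta_2-\beta_1)^2.
\end{equation}
\end{proposition}

The search over distributions and industries thus reduces to a search over two numbers, because the worst distribution is always a shifted exponential. One consequence is the size at which a new public option is sure to help.

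\begin{corollary}\label{cor:end}
Suppose $F$ is MHR. In every industry, every expansion with $k_2\geq1/e$ benefits all buyers. For every $k_2<1/e$ and all sufficiently small $k_1$, there are an MHR distribution and an industry in which the expansion raises the price.
\end{corollary}

When an expansion does raise the price, the increase is limited.

\begin{proposition}\label{prop:price}
Suppose $F$ is MHR. In every industry, every expansion satisfies
\[
\frac{p_2}{p_1}\leq\frac{4}{3+\beta_1}<\frac43.
\]
The constant $4/3$ cannot be lowered, even for zero-cost firms.
\end{proposition}

The bound is approached as the number of firms grows. Competition therefore does not by itself rule out a sizable proportional price increase.

\section{Extensions}\label{sec:ext}

\subsection{Between Regularity and a Monotone Hazard Rate.} For $\alpha\in[0,1]$, call $F$ \emph{$\alpha$-regular} if $\varphi(\theta)-\alpha\theta$ is non-decreasing. This is regularity when $\alpha=0$ and MHR when $\alpha=1$. Let
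\[
\kappa_N(\alpha)\coloneqq\min\left\{1,\ \sup_{0<t<1}\frac{Nt(1-t)^2}{\big[N(1-t)+\alpha(1+t)\big]\big[(N-1)(1-t)+\alpha\big]}\right\},
\]
where the fraction is read as $+\infty$ when $N=1$ and $\alpha=0$.

\begin{proposition}\label{prop:alpha}
Let $\alpha\in[0,1]$ and $k_1\in(0,1)$.
\begin{enumerate}[$(\alph*)$]
\item With $N$ zero-cost firms, every expansion from $k_1$ benefits all buyers under every $\alpha$-regular distribution if and only if $k_1\geq\kappa_N(\alpha)$.
\item If $\alpha<1$, there are an $\alpha$-regular distribution and a monopolist with constant marginal cost for which all small expansions from $k_1$ raise the price.
\end{enumerate}
In particular, $\kappa_1(1)=2/27$, $\kappa_N(0)=1/(N-1)$ for $N\geq2$, and $\kappa_1(\alpha)<1$ if and only if $\alpha>3-2\sqrt2$.
\end{proposition}

With zero costs and regularity alone, a universal threshold below one therefore exists exactly when there are at least three firms. Part $(b)$ shows that MHR is the only class on this scale for which such a threshold survives the introduction of costs. The price increase in the zero-cost model also has a sharp bound.

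\begin{proposition}\label{prop:regprice}
With $N$ zero-cost firms, the supremum of $p_2/p_1$ over all regular distributions and all expansions is $4(N-1)/(3N-4)$ if $N\geq2$, and is infinite if $N=1$.
\end{proposition}

\subsection{Aggregate Consumer Surplus.} A planner who cares only about the sum of buyers' payoffs can accept some increase in the price, because users of the public option gain. Her threshold is correspondingly lower.

\begin{proposition}\label{prop:cs}
Suppose $F$ is MHR. In every industry, every expansion with $k_1\geq(3-2\sqrt2)/4\approx0.04289$ weakly raises aggregate consumer surplus. There is an MHR distribution under which, with two zero-cost firms, all small expansions from $k_1=0.04212$ lower it.
\end{proposition}

\section{Conclusion}\label{sec:conc}

Under a monotone hazard rate, the adverse price effect found by \citet{mekonnen} is confined to small programs, whatever the number of firms and their convex costs. It requires an expansion that starts below $2/27$ and ends below $1/e$, and it raises the price by less than a third. For any other distribution, a single monotonicity condition identifies the safe capacities.

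These statements concern buyers' payoffs before any taxes that finance the program, and they hold the set of firms fixed. An expansion that drives out a firm with fixed costs could raise the price through a channel that is absent here. That case remains open, as does the exact constant in Proposition~\ref{prop:cs}.

\appendix
\section{Appendix}

\subsection{Preliminaries.} For $(p,\theta)\in\mathcal D$, write
\[
u=F(\theta),\quad \beta=1-\frac p\theta,\quad b=\frac{\beta}{1-\beta},\quad r=\frac{u}{1-u},\quad \tau=-\ln(1-u).
\]
Then $K=\beta u$, $p=\theta/(1+b)$, $w=\theta r'/r$, $m/\theta=1/(uw)$, and $L=m/\theta+b/r$. The function $L$ is strictly decreasing in $p$. In terms of the cutoff and the capacity $k=K(p,\theta)$,
\begin{equation}\label{eq:Lk}
L=\frac m\theta+\frac{k(1-u)}{u(u-k)}.
\end{equation}

Since $f$ is only continuous, I use the upper and lower right Dini derivatives in $\theta$, denoted $D^+$ and $D_+$. A continuous function on an interval is non-increasing if its upper right derivative is everywhere non-positive, and non-decreasing if its lower right derivative is everywhere non-negative. Holding $p$ fixed in \eqref{eq:L} gives
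\begin{equation}\label{eq:DL}
\theta D^+L=D^+m-\frac1{uw}+\frac{1+b-bw}{r}=D^+m+\frac{1-H}{(1-\beta)r},
\end{equation}
where
\[
H=H(\beta,u,w)\coloneqq\beta w+\frac{1-\beta}{(1-u)w}.
\]
I use two lower bounds on $H$:
\begin{equation}\label{eq:H}
H\geq2\sqrt{\frac{\beta(1-\beta)}{1-u}},\qquad\text{and}\qquad H\geq1\ \text{ if }\beta\geq\tfrac12\text{ and }w\geq1.
\end{equation}
The first is the AM--GM inequality. The second holds because $\beta w+(1-\beta)/w$ is then non-decreasing in $w\geq1$. I also use
\begin{equation}\label{eq:tau}
\tau\leq2\sinh(\tau/2)=\frac{u}{\sqrt{1-u}}.
\end{equation}

Suppose $F$ is regular. We have $r'=1/[m(1-F)]$ and, in the Stieltjes sense, $d[m(1-F)]=-(1-F)\,d\varphi\leq0$. Hence $r$ is convex. Since $r(\underline\theta)=0$, it follows that $r\leq\theta r'$. Thus
\begin{equation}\label{eq:reg}
F\text{ regular}\ \Longrightarrow\ r\text{ is convex},\quad w\geq1,\quad \theta/r\text{ is non-increasing}.
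\end{equation}

In the examples, I specify $F$ only on an interval $[a,T]$, where $F(a)=0$ and $T$ exceeds every cutoff used. Beyond $T$, the density is held at $f(T)$ until the mass is exhausted. On this last piece $m'=-1$, so the completed distribution meets the assumptions of Section~\ref{sec:model} and remains $\alpha$-regular if it was so on $[a,T]$. The \emph{shifted exponential} with shift $a\geq0$ is the completion of $F(\theta)=1-e^{-(\theta-a)}$. It is MHR, with $m=1$ and $\tau=\theta-a$ on $[a,T]$.

\subsection{Proofs.}\mbox{}

\begin{proof}[Proof of Proposition~\ref{prop:equil}]
\emph{Sufficiency of \eqref{eq:foc}.} Fix $k$. For $0<Q<1-k$, the industry's marginal revenue is
\[
J\coloneqq p(1-L)=\left(1-\frac ku\right)\varphi-\frac{k\theta(1-u)}{u^2}.
\]
Using $d[\theta(1-u)]=-\varphi\,du$ and $\theta(1-u)+u\varphi=\theta(1-1/w)$, we obtain
\[
dJ=\left(1-\frac ku\right)d\varphi+\frac{2k\theta}{u^3}\left(1-\frac1w\right)du.
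\]
By \eqref{eq:reg}, $J$ is non-decreasing in $\theta$. Firm $i$'s marginal revenue is $(1-s_i)p+s_iJ$, where $J<p$. As $q_i$ rises, $p$ and $J$ weakly fall and $s_i$ weakly rises. So the firm's profit is concave in $q_i$ while the price is positive. An output that drives the price to zero is no better than producing nothing. Hence \eqref{eq:foc} is sufficient.

\emph{Existence.} Zero output by all firms is an equilibrium if and only if $(1-k)\bar\theta\leq\min_ic_i'(0)$. In that case there is no active equilibrium, since a producing firm would have $c_i'(0)\leq c_i'(q_i)<p<(1-k)\bar\theta$.

Suppose instead that $(1-k)\bar\theta>\min_ic_i'(0)$. For each $\theta\in(F^{-1}(k),\bar\theta)$, the expression $p(1-sL)-c_i'(s(1-u))$ decreases strictly and without bound in $s\geq0$. Let $s_i(\theta)$ be its zero, or $0$ if it has none. Each $s_i(\cdot)$ is continuous. As $\theta\downarrow F^{-1}(k)$, \eqref{eq:Lk} gives $L\to\infty$, so $s_i\leq1/L\to0$. As $\theta\uparrow\bar\theta$, we have $L\to0$, $u\to1$, and $p\to(1-k)\bar\theta$, so some $s_i$ eventually exceeds $1$. Hence $\sum_is_i(\theta)=1$ for some $\theta$, and this gives an equilibrium.

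\emph{Uniqueness and monotonicity.} The left side of \eqref{eq:foc} equals
\[
R(s,\theta,\beta)\coloneqq(1-\beta)\big[(1-s)\theta+s\varphi(\theta)\big]-s\beta\,\frac{\theta}{r(\theta)}
\]
at $s=s_i$, and $R$ is decreasing in $s$. Consider two active equilibria, at any capacities, with $\theta_2\geq\theta_1$ and $\beta_2\leq\beta_1$. I claim that both inequalities are equalities.

Suppose not. Since shares sum to one, some firm $i$ has $s_{i1}>0$ and $s_{i2}\leq s_{i1}$, and hence $q_{i2}\leq q_{i1}$. Because $R(s_{i1},\theta_1,\beta_1)=c_i'(q_{i1})\geq0$, the bracket in $R$ is positive at $(s_{i1},\theta_1)$. So lowering $\beta$ strictly raises $R$ there. Raising $\theta$ from $\theta_1$ also strictly raises $R$. If $s_{i1}<1$, this follows from regularity and \eqref{eq:reg}. If $s_{i1}=1$, then $\varphi>0$ above $\theta_1$, so $uw>1$ and $\theta/r$ is strictly decreasing. Therefore
\[
c_i'(q_{i2})\geq R(s_{i2},\theta_2,\beta_2)\geq R(s_{i1},\theta_2,\beta_2)>R(s_{i1},\theta_1,\beta_1)=c_i'(q_{i1}),
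\]
which contradicts the convexity of $c_i$.

Thus the pairs $(\theta,\beta)$ of two active equilibria are either equal or strictly ordered in the same direction in both coordinates. Since $k=\beta F(\theta)$, and since $(\theta,\beta)$ determines the shares through \eqref{eq:foc}, uniqueness and part $(b)$ follow for active equilibria. In an inactive equilibrium, $\beta=k$. Finally, if the equilibrium is active at $k_1$ and inactive at $k_2$, then $(1-k_2)\bar\theta\leq\min_ic_i'(0)<p_1<(1-\beta_1)\bar\theta$, so $\beta_1<k_2=\beta_2$.
\end{proof}

The following consequence of Proposition~\ref{prop:equil} is used in several examples.

\begin{lemma}\label{lem:local}
Let $F$ be regular and $(p,\theta)\in\mathcal D$. Suppose that $m$ is continuously differentiable near $\theta$ and that $L_\theta(p,\theta)>0$. For an integer $N\geq L(p,\theta)$, consider $N$ firms with marginal cost $c=p(1-L(p,\theta)/N)$. Then $(p,\theta)$ is the equilibrium at capacity $K(p,\theta)$, and all small expansions from that capacity raise the price.
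\end{lemma}

\begin{proof}
By Proposition~\ref{prop:equil}$(a)$, each solution $(\tilde p,\tilde\theta)\in\mathcal D$ of $N(1-c/\tilde p)-L(\tilde p,\tilde\theta)=0$ is the equilibrium at its own capacity. At $(p,\theta)$, the left side vanishes and has a positive derivative in $\tilde p$ and a negative derivative in $\tilde\theta$. So the nearby solutions form a curve along which the price strictly increases with the cutoff. Along this curve, capacity is continuous and, by Proposition~\ref{prop:equil}$(b)$, strictly increasing in the cutoff.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
\emph{Part $(a)$.} Type $\bar\theta$ obtains $\bar\theta-p$, so $p_2\leq p_1$ is necessary. Suppose $p_2\leq p_1$. If also $\beta_2\leq\beta_1$, then $\theta_2=p_2/(1-\beta_2)\leq\theta_1$ and $k_2=\beta_2F(\theta_2)\leq k_1$, which is false. So $\beta_2>\beta_1$, and $\max\{\beta v,v-p\}$ weakly rises for every $v$.

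\emph{Part $(b)$.} Since $P$ is non-increasing in both arguments, $p_2>p_1$ implies $Q_2<Q_1$. So $\theta_2>\theta_1$ and the first equilibrium is active. If $Q_2=0$, then any firm that produces in the first equilibrium has $p_2\leq c_i'(0)\leq c_i'(q_{i1})<p_1$, which is false. So both are active. Choose a firm with $s_{i1}>0$ and $s_{i2}\leq s_{i1}$, and write $L_j=L(p_j,\theta_j)$. Then $q_{i2}\leq q_{i1}$, and
\[
p_2(1-s_{i2}L_2)\leq c_i'(q_{i2})\leq c_i'(q_{i1})=p_1(1-s_{i1}L_1)\leq p_2(1-s_{i1}L_1),
\]
where the last step uses $c_i'\geq0$. Hence $s_{i2}L_2\geq s_{i1}L_1$, and so $L_2\geq L_1$.

\emph{Part $(c)$.} Fix $j\in\{1,2\}$. We have $P(0,k_j)>P(1-F(\theta_j),k_j)=c$. So the continuous function $(P(Q,k_j)-c)\prod_iq_i$ has a positive maximum on $[0,1]^N$. At a maximizer, each firm's profit as a function of its own output is a positive multiple of this function, and outputs above $1$ make losses. The maximizer is therefore an equilibrium.

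Now take any equilibrium at $k_j$, with price $p$ and cutoff $\theta$. It is active because $P(0,k_j)>c$. By \eqref{eq:foc}, $p>c$, every firm produces, and
\[
N(1-c/p)=L(p,\theta).
\]
Since $p>c$, we have $\theta>\theta_j$, and the expression \eqref{eq:Lk} with $k=k_j$ is bounded on $[\theta_j,\bar\theta]$. So as $N\to\infty$, uniformly over equilibria, $p\to c$, $\theta\to\theta_j$, and $N(1-c/p)\to L(c,\theta_j)$. The limit is strictly larger for $j=2$ than for $j=1$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main} and Corollary~\ref{cor:all}]
Let $z=1-1/w$. Then
\[
L=1-\frac zu+\frac1p\cdot\frac\theta r,\qquad \left(\frac\theta r\right)'=-\frac{\theta fz}{u^2}.
\]
Fix $(p,\theta)\in\mathcal D$ and let $k=K(p,\theta)$, so that $\theta/p-1=k/(u-k)$. Differentiating $L$ with $p$ fixed, and $\psi_k=(1-k/u)z$ with $k$ fixed, gives
\begin{equation}\label{eq:key}
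D^+L(p,\theta)=-\frac1u\left[D_+z+\frac{k}{u-k}\cdot\frac{fz}{u}\right]=-\frac{D_+\psi_k(\theta)}{u-k}.
\end{equation}

Suppose $\psi_\kappa$ is non-decreasing. Its limit at the left end of its domain is $0$, except that it is $1$ when $\kappa=0$ and $\underline\theta>0$. So $\psi_\kappa\geq0$. For each $k\geq\kappa$, the function $\psi_k=\psi_\kappa\cdot(u-k)/(u-\kappa)$ is then non-decreasing where $u>k$, being a product of non-negative non-decreasing functions. By \eqref{eq:key}, $D^+L\leq0$ wherever $K\geq\kappa$.

If an expansion with $k_1\geq\kappa$ had $p_2>p_1$, then $\theta_1<\theta_2<\bar\theta$ by Proposition~\ref{prop:test}$(b)$. Since $K(p_1,\theta)\geq k_1$ on $[\theta_1,\theta_2]$, we would get
\begin{equation}\label{eq:contra}
L(p_2,\theta_2)<L(p_1,\theta_2)\leq L(p_1,\theta_1).
\end{equation}
This contradicts Proposition~\ref{prop:test}$(b)$. By Proposition~\ref{prop:test}$(a)$, $\kappa$ is safe.

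Conversely, suppose that no expansion with $k_1>\kappa$ raises the price in an industry of identical firms with constant marginal cost. Take $k\in(\kappa,1)$ and $\theta$ with $k<F(\theta)<1$, and set $p=\theta(1-k/F(\theta))$. By Proposition~\ref{prop:test}$(c)$, $L(p,\tilde\theta)\leq L(p,\theta)$ for all $\tilde\theta\in(\theta,\bar\theta)$. So $D_+\psi_k(\theta)\geq0$ by \eqref{eq:key}. Hence $\psi_k$ is non-decreasing for every $k>\kappa$. Letting $k\downarrow\kappa$ shows that $\psi_\kappa$ is non-decreasing.

The corollary is the case $\kappa=0$, since $\psi_0=1-1/w$ and $w=d\ln r/d\ln\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:start}]
First, $2\beta+\sqrt u\geq1$ implies $H\geq1$. If $\beta\geq1/2$, this follows from \eqref{eq:H} and \eqref{eq:reg}. If $\beta<1/2$, then $u\geq(1-2\beta)^2$, so $1-u\leq4\beta(1-\beta)$ and the first bound in \eqref{eq:H} applies.

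With the price fixed at $p_1$, both $\beta$ and $u$ increase with $\theta$. So \eqref{eq:stat}, \eqref{eq:DL}, and $D^+m\leq0$ give $D^+L(p_1,\theta)\leq0$ for $\theta\in[\theta_1,\bar\theta)$. A price increase would lead to the contradiction \eqref{eq:contra}. Moreover, by AM--GM,
\[
2\beta_1+\tfrac12\sqrt{u_1}+\tfrac12\sqrt{u_1}\geq3(k_1/2)^{1/3},
\]
so $k_1\geq2/27$ implies \eqref{eq:stat}.

\emph{Part $(a)$.} Let $2\beta+\sqrt u<1$ and put $w=\sqrt{(1-\beta)/(\beta(1-u))}$. Then $H=2\sqrt{\beta(1-\beta)/(1-u)}<1$. Since $\beta<1/2$, \eqref{eq:tau} gives $uw>u/\sqrt{1-u}\geq\tau$. Take the shifted exponential with $a=uw-\tau$, the cutoff $\theta=uw$, and the price $p=(1-\beta)\theta$. This point has the prescribed $\beta$, $u$, and $w$, and $L_\theta>0$ by \eqref{eq:DL}. Apply Lemma~\ref{lem:local}.

\emph{Part $(b)$.} For $u\in(0,4/9)$, take the shifted exponential with $a=4/3-\tau>0$, the cutoff $\theta=4/3$, and the price for which $b=r/4$. Then $L=3/4+1/4=1$ and $w=4/(3u)$. By \eqref{eq:DL},
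\[
\theta L_\theta=\frac{2}{3u}-\frac32>0.
\]
Lemma~\ref{lem:local} applies with $N=1$ and $c=0$. The capacity is $u^2/(4-3u)$, which ranges over $(0,2/27)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:region}]
Let $F$ be MHR, and take any two points of $\mathcal D$ with cutoffs $\theta_1<\theta_2$. Put $x=\theta_1/\theta_2$ and $\ell=\tau_2-\tau_1$. Since $\ell=\int_{\theta_1}^{\theta_2}d\theta/m\geq(\theta_2-\theta_1)/m_1$,
\[
\frac{m_1}{\theta_1}-\frac{m_2}{\theta_2}\geq m_1\frac{\theta_2-\theta_1}{\theta_1\theta_2}\geq\frac{(1-x)^2}{x\ell}.
\]
Therefore
\begin{equation}\label{eq:two}
L_2-L_1\leq\frac{b_2}{r_2}-\frac{b_1}{r_1}-\frac{(1-x)^2}{x\ell},
\end{equation}
with equality if $m$ is constant on $[\theta_1,\theta_2]$. If the two points have the same price, then $x=(1-\beta_2)/(1-\beta_1)$. In that case, multiplying by $\ell(1-\beta_1)(1-\beta_2)$ shows that the right side of \eqref{eq:two} is positive if and only if \eqref{eq:region} holds.

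Suppose the expansion raises the price. By Proposition~\ref{prop:test}$(b)$, both equilibria are active, and $K(p_1,\theta_1)<k_2<K(p_1,\theta_2)$. Choose $\hat\theta\in(\theta_1,\theta_2)$ with $K(p_1,\hat\theta)=k_2$. Under MHR, \eqref{eq:Lk} is strictly decreasing in the cutoff at a fixed capacity. Hence
\[
L(p_1,\hat\theta)>L(p_2,\theta_2)\geq L(p_1,\theta_1).
\]
Applying \eqref{eq:two} to $(p_1,\theta_1)$ and $(p_1,\hat\theta)$ gives \eqref{eq:region} with $u_1=F(\theta_1)$ and $u_2=F(\hat\theta)$. The function $\tau$ is convex on $[0,\bar\theta)$ and vanishes at $0$. So $\tau(\theta_1)/\tau(\hat\theta)\leq\theta_1/\hat\theta<1$, which is \eqref{eq:feas}.

Conversely, let $u_1,u_2$ satisfy \eqref{eq:feas} and \eqref{eq:region}. Put $x=(1-\beta_2)/(1-\beta_1)$ and take the shifted exponential with $a=(x\tau_2-\tau_1)/(1-x)\geq0$. The cutoffs $\theta_j=a+\tau_j$ satisfy $F(\theta_j)=u_j$ and $\theta_1=x\theta_2$. Hence $c\coloneqq(1-\beta_1)\theta_1=(1-\beta_2)\theta_2$ satisfies $K(c,\theta_j)=k_j$. Equality holds in \eqref{eq:two}, so $L(c,\theta_2)>L(c,\theta_1)$, and Proposition~\ref{prop:test}$(c)$ applies.
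\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:end}]
Suppose \eqref{eq:feas} and \eqref{eq:region} hold. Keep $x=(1-\beta_2)/(1-\beta_1)$ and $\ell=\tau_2-\tau_1$, and put
\[
A=\beta_2(1-\beta_1),\quad B=\beta_1(1-\beta_2),\quad \Delta=A-B=\beta_2-\beta_1>0,\quad y=r_1/r_2<1.
\]
By concavity, $\tau_1=\ln(1+yr_2)\geq y\tau_2$. So $\ell\leq(1-y)\tau_2$, and $y\leq x$ by \eqref{eq:feas}. Condition \eqref{eq:region} reads $(\ell/r_2)(A-B/y)>\Delta^2$. In particular $y>B/A$, so $1-y<\Delta/A$. Also $A-B/y\leq A-B/x=(1-\beta_1)\Delta$. Combining these bounds,
\[
\Delta^2<\frac{\tau_2}{r_2}\cdot\frac{\Delta}{A}\cdot(1-\beta_1)\Delta=\frac{\tau_2\Delta^2}{r_2\beta_2}.
\]
Hence $k_2=\beta_2u_2<\tau_2u_2/r_2=\tau_2e^{-\tau_2}\leq1/e$. The first claim follows from Propositions~\ref{prop:region} and~\ref{prop:test}$(a)$.

Now let $k_2<1/e$, and take $u_2=1-1/e$ and $u_1=k_1^{1/3}$. Then $\beta_2<1/(e-1)$. As $k_1\to0$, condition \eqref{eq:feas} eventually holds, and the two sides of \eqref{eq:region} tend to $\beta_2/(e-1)$ and $\beta_2^2$. The first limit is larger, so Proposition~\ref{prop:region} applies.
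\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:price}]
We may assume $p_2>p_1$. By Proposition~\ref{prop:test}$(b)$, the right side of \eqref{eq:two}, evaluated at the two equilibria, is non-negative. We have $r_2/r_1\geq1/x$ by \eqref{eq:reg}, and $\ell\leq\ln(1+r_2)\leq r_2$. Hence $xb_2\geq b_1+(1-x)^2$, and
\[
\frac{p_1}{p_2}=\frac{x(1+b_2)}{1+b_1}\geq\frac{x+(1-x)^2+b_1}{1+b_1}\geq\frac{3/4+b_1}{1+b_1}=\frac{3+\beta_1}{4}.
\]

For sharpness, take $N$ zero-cost firms and the shifted exponential with $a=1/N$. Each point with $L=N$, that is, with $b=r(N-1/\theta)$, is the equilibrium at its own capacity, and capacity increases with $\theta$. As $\theta\downarrow1/N$, the price tends to $1/N$. At $\theta=2/N$, we have $b=N(e^{1/N}-1)/2$ and the price is $2/(N(1+b))$. The ratio $2/(1+b)$ tends to $4/3$ as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alpha}]
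Put $\lambda=1-\alpha$, $\eta=\theta/m=uw$, and $\xi=N-1/\eta$. Note that $D^+m\leq\lambda$, and that $\eta\geq u$ by \eqref{eq:reg}.

\emph{Part $(a)$, sufficiency.} With zero costs, the equilibrium is active and \eqref{eq:foc} forces $s_i=1/L$ for every $i$. So the equilibria, over all capacities, are the points with $L=N$, or $b=r\xi$. Their cutoffs fill the set where $\xi>0$, which is an interval because $\theta\xi=(N-1)\theta+\varphi$ is non-decreasing. Along this curve, capacity increases with $\theta$ and $1/p=(1+r\xi)/\theta$. Hence
\begin{equation}\label{eq:zero}
\frac{\theta^2}{r}D_+\!\left(\frac1p\right)=\xi w+\frac1\eta-D^+m-\frac1r-\xi\ \geq\ \alpha-(2-N\eta)\left(\frac1u-\frac1\eta\right).
\end{equation}
Let $t=N\eta-1>0$. Since $\eta\geq u$, the right side is negative if and only if $t<1$ and
\[
u<g(t)\coloneqq\left(\frac{N}{1+t}+\frac{\alpha}{1-t}\right)^{-1}.
\]

For fixed $t$, we have $\xi=Nt/(1+t)$, and the capacity is
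\[
k=\frac{u^2\xi}{1-u+u\xi},
\]
which increases from $0$ to $1$ as $u$ does. Substituting $u=g(t)$ in this expression gives the fraction in the definition of $\kappa_N(\alpha)$, which I call $\Gamma(t)$. At $u=g(t)$, the denominator is a positive multiple of $(N-1)(1-t)+\alpha\geq0$. The numerator minus the denominator is $(u-1)(1+u\xi)$, so $\Gamma(t)\geq1$ whenever $g(t)\geq1$. Thus the right side of \eqref{eq:zero} is negative exactly when $t<1$ and $k<\min\{1,\Gamma(t)\}$. The price is therefore non-increasing over capacities $k\geq\kappa_N(\alpha)$.

\emph{Part $(a)$, necessity.} Let $k_1<\kappa_N(\alpha)$. Choose $t\in(0,1)$ with $k_1<\Gamma(t)$, and then $u<\min\{1,g(t)\}$ giving capacity $k_1$. With $\eta=(1+t)/N<2$, define $F$ by
\begin{equation}\label{eq:gp}
1-F(v)=(1-u)\big(1+\lambda(v-\eta)\big)^{-1/\lambda}
\end{equation}
for $v$ above the point $a$ at which the right side equals $1$. Here and below, powers are read as their exponential limits when $\lambda=0$. Then $m(v)=1+\lambda(v-\eta)$, so $F$ is $\alpha$-regular, and the cutoff $\theta=\eta$ has the prescribed values of $u$ and $\theta/m$.

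It remains to check that $a\geq0$. This is automatic if $\lambda\eta\geq1$, and otherwise it is equivalent to $1-u\geq(1-\lambda\eta)^{1/\lambda}$. Since $1/g(t)=1/\eta+\alpha/(2-N\eta)$,
\[
u<g(t)\leq G(\eta)\coloneqq\frac{\eta(2-\eta)}{2-\lambda\eta}.
\]
As a function of $\eta$, the product $(1-G(\eta))(1-\lambda\eta)^{-1/\lambda}$ equals $1$ at $\eta=0$. While $\lambda\eta<1$, its derivative has the sign of
\[
1-G(\eta)-(1-\lambda\eta)G'(\eta)=\frac{\alpha\eta^2(\alpha+1-\lambda\eta)}{(2-\lambda\eta)^2}\geq0.
\]
So $1-u>1-G(\eta)\geq(1-\lambda\eta)^{1/\lambda}$, as required.

For this distribution, \eqref{eq:zero} holds with equality at $\theta=\eta$, and its middle expression is $-\theta L_\theta$ by \eqref{eq:DL}. So $L_\theta>0$, and Lemma~\ref{lem:local} applies with $c=0$.

\emph{Part $(b)$.} Take \eqref{eq:gp} with $\eta=2/\lambda$, so that $a\geq0$ for every $u$. Take the cutoff $\theta=\eta$ and the price for which $b=k_1/(u-k_1)$, so that the capacity is $k_1$. As $u\to1$, both $b$ and $w$ stay bounded and $r\to\infty$. Hence $L\to\lambda/2<1$, and $\theta L_\theta\to\lambda/2>0$ by \eqref{eq:DL}. For $u$ near $1$, Lemma~\ref{lem:local} applies with $N=1$.

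\emph{Special values.} If $N=\alpha=1$, then $\Gamma(t)=t(1-t)^2/2$, whose maximum is $2/27$. If $\alpha=0$ and $N\geq2$, then $\Gamma(t)=t/(N-1)$. If $N=1$ and $0<\alpha<1$, then $g$ attains its maximum $2/(1+\sqrt\alpha)^2$ at $t=(1-\sqrt\alpha)/(1+\sqrt\alpha)$. We have $\Gamma<g$ where $g<1$, and $\Gamma\geq1$ elsewhere. So $\kappa_1(\alpha)<1$ if and only if this maximum is below $1$, that is, $\alpha>3-2\sqrt2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regprice}]
Keep the notation of the previous proof, so that $b_j=r_j\xi_j$, and let $x=\theta_1/\theta_2<1$. Since $\theta\xi=(N-1)\theta+\varphi$, regularity gives
\[
\xi_2\geq x\xi_1+(N-1)(1-x).
\]
By \eqref{eq:reg}, $xr_2\geq r_1$. The convexity of $r$ also gives
\[
xr_2\geq x\,r'(\theta_1)(\theta_2-\theta_1)=\frac{\eta_1(1-x)}{1-u_1}\geq\frac{(1+b_1)(1-x)}{N},
\]
where the last step uses $(1-u_1)(1+b_1)=1-u_1+u_1\xi_1\leq1+\eta_1\xi_1=N\eta_1$. Hence $xb_2\geq xb_1+\frac{N-1}{N}(1+b_1)(1-x)^2$. For $N\geq2$, it follows that
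\[
\frac{p_1}{p_2}=\frac{x(1+b_2)}{1+b_1}\geq x+\frac{N-1}{N}(1-x)^2\geq\frac{3N-4}{4(N-1)}.
\]

For sharpness when $N\geq2$, let $1-F(v)=N/(v+N-1)$ on $[1,T]$, so that $\varphi$ is constant there. The equilibrium price at a cutoff $\theta\in(1,T)$ satisfies
\[
\frac1p=\frac1\theta+\frac{N-1}{N}\left(1-\frac1\theta\right)^2.
\]
Let $\theta_1\downarrow1$ and $1/\theta_2\to(N-2)/(2N-2)$, taking $T>\theta_2$. The price ratio tends to the bound.

For $N=1$, let $1-F(v)=v^{-\eta}$ on $[1,T]$ with $\eta>1$, which is regular. Then $p=\theta/[1+(\theta^\eta-1)(1-1/\eta)]$. As $\theta_1\downarrow1$ and $\eta\downarrow1$, the price ratio tends to $\theta_2$, which can be arbitrarily large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cs}]
A buyer's payoff is $v-(1-\beta)\min\{v,\theta\}$. So aggregate consumer surplus is
\[
\mathbb E_F[v]-\frac{M(\theta)}{1+b},\qquad M(\theta)\coloneqq\int_0^\theta\big(1-F(v)\big)\,dv.
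\]
The convexity of $\tau$ gives $1-F(v)\geq e^{-\tau(\theta)v/\theta}$ for $v\leq\theta$, so $M\geq\theta u/\tau$. By \eqref{eq:tau},
\begin{equation}\label{eq:M}
\frac{\theta M'}{M}\leq\frac{\tau(1-u)}{u}\leq\sqrt{1-u}.
\end{equation}

Next, $H\geq\sqrt{1-u}$ whenever $w\geq1$ and $\beta u\geq(3-2\sqrt2)/4$. Otherwise, \eqref{eq:H} would give $\beta<1/2$ and $u<1-2\sqrt{\beta(1-\beta)}$. Writing $1-2\beta=\cos\gamma$ with $\gamma\in(0,\pi/2)$, we would have
\[
\beta u<\frac{(1-\cos\gamma)(1-\sin\gamma)}{2}=\frac{(\sin\gamma+\cos\gamma-1)^2}{4}\leq\frac{3-2\sqrt2}{4}.
\]

Now let $k_1\geq(3-2\sqrt2)/4$. By Proposition~\ref{prop:test}, we may assume $p_2>p_1$, so that $\theta_1<\theta_2<\bar\theta$ and $L_2\geq L_1$. On $[\theta_1,\theta_2]$, define $\tilde b=r(L_1-m/\theta)$ and $\tilde\beta=\tilde b/(1+\tilde b)$. Then $\tilde b$ is increasing, $\tilde b(\theta_1)=b_1$, and $\tilde b(\theta_2)\leq b_2$. In particular, $\tilde\beta u\geq k_1$ throughout. Since $D^+m\leq0$,
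\begin{equation}\label{eq:level}
\theta D_+\ln(1+\tilde b)\geq\frac{w\tilde b+rm/\theta}{1+\tilde b}=H(\tilde\beta,u,w).
\end{equation}
The right side is at least $\sqrt{1-u}$, so $M/(1+\tilde b)$ is non-increasing by \eqref{eq:M}. Hence $M(\theta_2)/(1+b_2)\leq M(\theta_1)/(1+b_1)$, which proves the first claim.

For the second claim, let $u=0.26$ and $\beta=0.162$, so that $\beta u=0.04212$. Define $w$ by $1/w=2u-b(1-u)$, which says that $L=2$. Then
\[
uw>0.68>\tau,\qquad H(\beta,u,w)<0.8567<0.8569<\frac{\tau(1-u)}{u}.
\]
For small $\varepsilon>0$, choose a continuous, positive, non-decreasing hazard rate on $[0,2]$ that is constant on $[0,1-2\varepsilon]$, equals $uw$ on $[1-\varepsilon,2]$, and has integral $\tau$ over $[0,1]$. The cutoff $\theta=1$ then has the prescribed $u$ and $w$. As $\varepsilon\to0$, we have $M(1)\to u/\tau$, so $M'(1)/M(1)>H$ for small $\varepsilon$.

The equilibria of two zero-cost firms form the curve $L=2$. Along it, \eqref{eq:level} holds with equality at $\theta=1$, because $m$ is constant there. So $M/(1+b)$ has a positive derivative at $\theta=1$. By Proposition~\ref{prop:equil}$(b)$, all small expansions from $0.04212$ lower consumer surplus.
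\end{proof}

\end{document}
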